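# Hurewicz theorems for the Borel hierarchy of quasi-Polish spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Brecht proved that a co-analytic subset of a quasi-Polish space which is not $\mathbf\Pi^0_2$ contains a $\mathbf\Pi^0_2$-subspace homeomorphic to one of four canonical spaces. We extend this theorem to the higher levels of the Borel hierarchy. Exactly five spaces are needed to characterize the Borel sets that are not $\mathbf\Pi^0_3$, and exactly two are needed at each infinite level. At the finite levels above three, exactly four are needed for sets whose specialization order contains no copy of the rationals, and this restriction cannot simply be removed. All of the results, including de Brecht's, hold for arbitrary sets when stated in terms of Wadge hardness.

## 1. Introduction

This paper concerns the descriptive set theory of non-metrizable spaces, as developed by V. Selivanov [9] and M. de Brecht [1]. W. Hurewicz [4] showed that the rationals are the only obstruction to a co-analytic subset of a Polish space being $\mathbf\Pi^0_2$. His theorem has been extended in two directions. A. Louveau and J. Saint Raymond [8] extended it to every Borel level in Polish spaces, where one obstruction per level suffices. De Brecht [2] extended it to quasi-Polish spaces at the second level, where four are needed: the rationals $S_2$, the cofinite space $S_1$, the infinite ascending chain $S_D$, and the tree $S_0=\omega^{<\omega}$ with the lower topology.

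Our purpose is to combine the two directions. We know of no earlier result of this kind above the second level. For $\xi=1+\eta\geq3$ we use the following spaces, which are defined precisely in Section 3.

- $S_2^\xi$ is a $\mathbf\Sigma^0_\xi$-complete subset of Cantor space.
- $S_L^\xi$ is a $\mathbf\Sigma^0_\eta$-complete subset of Cantor space, given the upper topology of a lexicographic order.
- $S_1^\xi$ is a $\mathbf\Sigma^0_\eta$-complete subset of Baire space, given the cocylinder topology (see [6]). It is $T_1$ but not sober.
- $S_E^\xi$ is the same set with a finer topology, which is $T_1$ and sober but not Hausdorff.
- $S_0^\xi$ is $S_1^\xi$ together with the finite sequences, except that $S_0^3=S_0$.

A *$\mathbf\Pi^0_2$-copy* of $S$ in $X$ is a $\mathbf\Pi^0_2$-subspace of $X$ homeomorphic to $S$. A *$\mathbb Q$-chain* is a subset whose specialization order is isomorphic to the order of the rationals. Our main result (Theorem 7.2) says that a Borel subset $X$ of a quasi-Polish space fails to be $\mathbf\Pi^0_\xi$ if and only if it contains a $\mathbf\Pi^0_2$-copy of a member of the following list $\mathcal B_\xi$.

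| Level | $\mathcal B_\xi$ | Restriction on $X$ |
|---|---|---|
| $\xi=2$ | $S_2,\ S_1,\ S_D,\ S_0$ | none |
| $\xi=3$ | $S_2^3,\ S_E^3,\ S_1^3,\ S_L^3,\ S_0$ | none |
| $4\le\xi<\omega$ | $S_2^\xi,\ S_E^\xi,\ S_1^\xi,\ S_0^\xi$ | no $\mathbb Q$-chain |
| $\omega\le\xi<\omega_1$ | $S_2^\xi,\ S_L^\xi$ | none |

The first row is de Brecht's, and the other lists are as short as possible. With no definability assumption at all, the same lists characterize the $\mathbf\Sigma^0_\xi$-hard sets.

The second row characterizes the Borel spaces that admit a bicomplete quasi-metric. De Brecht [2] mentions just two typical countable spaces without such a quasi-metric, namely $S_0$ and the rationals with the Scott topology. We show that every countable example contains one of these two.

We do not obtain a complete list at the levels $4\le\xi<\omega$ for spaces with $\mathbb Q$-chains. There we prove an unrestricted theorem that loses one level (Theorem 6.1), and we show that adding $S_L^\xi$ to the list is not enough (Proposition 6.4).

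Several of our techniques have earlier sources. Running one reduction during the pauses of another is L. Harrington's device for making reductions injective (see [10]; related extensions of [8] are in [7]). Deciding open sets between moves comes from Friedberg's jump inversion. Finite injury constructions of reductions appear in [3] and in work of A. Day and A. Marks on decomposability. The order in which we build trees follows Lemma 6.4 of [2].

Sections 2 and 3 contain preliminaries and the canonical spaces. Section 4 gives two general constructions, which are applied in Sections 5 and 6. The main theorem is assembled in Section 7.

## 2. Preliminaries

We use Selivanov's Borel hierarchy: for $\xi>1$, a $\mathbf\Sigma^0_\xi$-set is a countable union of differences of sets from lower additive classes. We write $s\preceq x$ for the prefix relation, $sm$ for concatenation, and $[s]$ for the *cone* of extensions of $s$ in the space at hand. We identify $k$ with $\{0,\dots,k-1\}$.

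The space $\mathcal P(\omega)$ has the Scott topology, so the closure of a point $z$ is ${\downarrow}z=\{y: y\subseteq z\}$. We also use its finer *Cantor topology*, always by name. Cantor-closed sets, and in particular singletons, are $\mathbf\Pi^0_2$. We need the following results from [1].

**(F1)** Every quasi-Polish space embeds in $\mathcal P(\omega)$ and is sober. A subspace of a quasi-Polish space is quasi-Polish if and only if it is $\mathbf\Pi^0_2$. Countably based locally compact sober spaces are quasi-Polish.

**(F2)** A partial continuous map between quasi-Polish spaces extends to a $\mathbf\Pi^0_2$-set, and equalizers of continuous maps are $\mathbf\Pi^0_2$. By Lavrentiev's argument, a homeomorphism between subsets of quasi-Polish spaces therefore extends to a homeomorphism between $\mathbf\Pi^0_2$-sets. So being Borel, or being $\mathbf\Pi^0_\xi$ for $\xi\ge2$, does not depend on the ambient quasi-Polish space, and we may speak of *$\mathbf\Pi^0_\xi$-spaces*.

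**(F3)** For non-empty quasi-Polish $Y$ there is a continuous surjection $\delta:\omega^\omega\to Y$ such that $A\subseteq Y$ is $\mathbf\Pi^0_\xi$ if and only if $\delta^{-1}(A)$ is.

A set $X\subseteq Y$ is *$\mathbf\Sigma^0_\xi$-hard* if every $\mathbf\Sigma^0_\xi$-subset of $2^\omega$ is the preimage of $X$ under a continuous map $2^\omega\to Y$. A hard set is not $\mathbf\Pi^0_\xi$.

**Lemma 2.1.** *Let $Y$ be quasi-Polish and let $X\subseteq Y$ not be $\mathbf\Pi^0_\xi$. If $X$ is Borel, or if $\xi=2$ and $X$ is co-analytic, then $X$ is $\mathbf\Sigma^0_\xi$-hard.*

*Proof.* Apply Wadge's theorem, respectively Hurewicz's theorem, to $\delta^{-1}(X)$ (see 22.10 and 21.18 in [5]). ∎

**Lemma 2.2.** *Let $\eta\geq1$.*

1. *Every $A\in\mathbf\Sigma^0_{1+\eta}(Z)$ equals $\chi^{-1}(P)$, where $P\in\mathbf\Sigma^0_\eta(2^\omega)$ and the coordinates of $\chi:Z\to2^\omega$ are characteristic functions of open sets $U_n$.*
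2. *If preimages of clopen sets under $f:Z\to2^\omega$ are $\mathbf\Delta^0_2$, then preimages of $\mathbf\Sigma^0_\eta$-sets are $\mathbf\Sigma^0_{1+\eta}$.*
3. *Let $A\subseteq 2^\omega$ be $\mathbf\Sigma^0_\eta$-complete and $H\in\mathbf\Sigma^0_{1+\eta}(2^\omega)$. There are words $\tau(\sigma)\in2^{|\sigma|}$ such that, for every $x$, the words $\tau(x{\restriction}n)$ converge coordinatewise to a sequence which is in $A$ if and only if $x\in H$.*

*Proof.* The first two statements follow by induction on $\eta$. For the third, apply (1) to $H$, approximate $\chi(x)(k)$ by testing whether $[x{\restriction}n]\subseteq U_k$, and compose with a continuous reduction of $P$ to $A$. ∎

## 3. The canonical spaces

Let $H_2\subseteq2^\omega$ be the set of sequences with finitely many $1$s. For $\eta\ge3$ fix a dense $\mathbf\Sigma^0_\eta$-complete set $A_\eta\subseteq2^\omega$. Divide $x\in2^\omega$ into blocks $0$, $10$ and $11$. Put $x\in H_\eta$ if there are infinitely many blocks of the form $1i$ and their bits $i$ form a sequence in $A_\eta$.

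Each $H_\eta$ is dense and $\mathbf\Sigma^0_\eta$-complete. It also tolerates padding: there are words $a_0,a_1$ and a $\mathbf\Sigma^0_\eta$-complete set $A$ such that, for all $k_0,k_1,\dots$,
$$0^{k_0}a_{y(0)}0^{k_1}a_{y(1)}\cdots\in H_\eta\iff y\in A. \tag{3.1}$$

Besides Cantor space, we use three ambient spaces.

- $\mathbb L$ is $2^\omega$, ordered by $x<x'$ if $x(t)=1$ and $x'(t)=0$ at the first difference $t$. Its topology is generated by the upper sets that are clopen in Cantor space.
- $\mathbb T$ is $\omega^{\le\omega}$, with the cones as a subbasis for the closed sets.
- $\mathbb E$ is $\omega^\omega$, with the basic open sets
$$V(s,N)=[s]\cup\bigcup\{[(s{\restriction}i)m] : i<|s|,\ s(i)=0,\ m\ge N\}\qquad(N\geq1).$$

In $\mathbb E$, the sets $V(x{\restriction}k,N)$ form a neighborhood basis at $x$. Cones are closed, and $[rm]$ is open in $[r]$ for $m\geq1$. The complement of $V(s,N)$ is a finite union of cones and of sets $[r]\setminus[rm]$ with $m\ge1$.

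**Lemma 3.1.** *The spaces $\mathbb L$, $\mathbb T$ and $\mathbb E$ are quasi-Polish. Every subspace of $\mathbb E$ with more than one point is disconnected.*

*Proof.* The maps $x\mapsto\{s: s\le x{\restriction}|s|\}$ and $x\mapsto\{s:s\not\preceq x\}$ embed $\mathbb L$ and $\mathbb T$ as Cantor-closed subsets of the power set of a countable set.

If $W\subseteq\mathbb E$ has two points and $r$ is the longest common prefix of its elements, then some $W\cap[rm]$ with $m\geq1$ is a non-trivial clopen subset of $W$. Hence $\mathbb E$ is $T_1$ and sober.

Make $\omega$ compact by letting the positive integers converge to $0$. The product topology on $\omega^\omega$ is then finer than that of $\mathbb E$, so cones are compact in $\mathbb E$. An open set meeting $[s]$ contains all but finitely many of the other cones that make up $V(s,N)$. Thus $V(s,N)$ is compact, and (F1) applies. ∎

Define $\pi:\omega^\omega\to2^\omega$ by $\pi(x)(k)=1$ if and only if $x(k)=0$.

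**Definition 3.2.** For $\xi=1+\eta\ge3$, let
$$S_2^\xi=H_\xi\subseteq2^\omega,\quad S_L^\xi=H_\eta\subseteq\mathbb L,\quad S_E^\xi=\pi^{-1}(H_\eta)\subseteq\mathbb E,\quad S_1^\xi=\pi^{-1}(H_\eta)\subseteq\mathbb T.$$
Let $S_0^3=S_0=\omega^{<\omega}\subseteq\mathbb T$, and let $S_0^\xi=S_1^\xi\cup\omega^{<\omega}\subseteq\mathbb T$ for $\xi\geq4$.

**Proposition 3.3.** *None of these five spaces is a $\mathbf\Pi^0_\xi$-space. If $\xi$ is finite, none contains a $\mathbf\Pi^0_2$-copy of another. For every $\xi$, neither of $S_2^\xi$ and $S_L^\xi$ embeds in the other.*

*Proof.* The first claim is clear for $S_2^\xi$, and for $S_0$ it is in Section 6 of [2]. For the other spaces, give each letter a label: in $\mathbb L$ a letter is its own label, and in $\mathbb T$ and $\mathbb E$ labels are assigned as by $\pi$.

Given an open set $U$, every word $s$ can be extended by letters of label $0$ so that its cone is contained in $U$ or disjoint from $U$. In $\mathbb L$ this holds because $s0^\omega$ is the top of $[s]$. In $\mathbb T$, if $U$ meets $[s]$ then it contains almost all $[sm]$. In $\mathbb E$, if $U$ contains $V(t,N)$ with $s\preceq t$, use $t$ itself, or else replace the first $0$ of $t$ after $s$ by $N$ and stop there.

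Suppose our space were $\chi^{-1}(P)$ as in Lemma 2.2(1), with $P\in\mathbf\Pi^0_\eta$. For $y\in2^\omega$, build a sequence $\varphi(y)$ by alternately deciding $U_n$ in the above way and appending letters with labels $a_{y(n)}$. Then $\chi\circ\varphi$ is continuous and, by (3.1), reduces $A$ to $P$. This is impossible.

The space $S_L^\xi$ is a chain and has infinite ascending sequences. The other four have infinite antichains and no infinite ascending sequences. It remains to compare these four for finite $\xi$.

Only $S_0^\xi$ fails to be $T_1$. Only $S_1^\xi$ fails to be sober, and sobriety passes to $\mathbf\Pi^0_2$-subspaces [2, Lemma 4.2]. So neither of these has a $\mathbf\Pi^0_2$-copy in another of the four.

If $W\subseteq\mathbb T$ contains no copy of $S_1$, then its tree of prefixes is finitely branching, since points chosen from infinitely many cones $[rm]$ form a copy of $S_1$. If $W$ is also $T_1$, then cones are clopen in $W$ and $W$ is Hausdorff. Now $S_E^\xi$ is $T_1$ and contains no copy of $S_1$. It is not Hausdorff, because two points of $[0]$ cannot be separated. So it embeds neither in $\mathbb T$ nor in $2^\omega$.

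Finally, let $W$ be a Hausdorff $\mathbf\Pi^0_2$-subspace of $S_E^\xi$, $S_1^\xi$ or $S_0^\xi$. After removing countably many points, $W$ has the topology of Baire space. In $\mathbb T$, remove the finite sequences. In $\mathbb E$, whenever $W$ meets infinitely many cones $[rm]$, the set $W\cap[r0]$ has at most one point, which we remove. What remains is the intersection of a $\mathbf\Pi^0_2$-set and a $\mathbf\Sigma^0_\eta$-set in Baire space, so it is a $\mathbf\Pi^0_\xi$-space. No co-countable subset of $S_2^\xi$ is such a space. ∎

Call $e:\omega^{\le\omega}\to\mathcal P(\omega)$ a *tree map* if the following hold for finite $s$:

- if $s\preceq x$, then $e(x)\subseteq e(s)$ and $e(x)\cap|s|=e(s)\cap|s|$;
- if $sm\preceq x$, then $e(x)\cap m=e(s)\cap m$.

**Lemma 3.4.**

1. *A strictly increasing map $e:\mathbb L\to\mathcal P(\omega)$ that is continuous for the Cantor topologies is an embedding.*
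2. *A tree map such that $e(x)\not\subseteq e(s)$ whenever $s\not\preceq x$ is an embedding of $\mathbb T$.*

*Proof.* (1) Each set $\{x:j\in e(x)\}$ is a clopen upper set. Conversely, a non-empty clopen lower set has a maximum $a$ and equals $e^{-1}({\downarrow}e(a))$.

(2) Suppose $j\in e(x)\setminus e(x')$. Then $x'\not\preceq x$, so $x'$ extends some $sm\not\preceq x$ with $s\preceq x$. As $j\in e(s)$, both $m$ and $|s|$ are at most $j$. So $\{x':j\notin e(x')\}$ is covered by finitely many cones that miss $x$, and $e$ is continuous. Moreover $[s]=e^{-1}({\downarrow}e(s))$. ∎

By (F1), an embedding $e$ of one of the ambient spaces into $\mathcal P(\omega)$ has a $\mathbf\Pi^0_2$ image. It therefore gives a $\mathbf\Pi^0_2$-copy of $e^{-1}(X)$ in $X$.

## 4. Hard sets

In this section and the next two, $\xi=1+\eta\ge3$ and $X\subseteq\mathcal P(\omega)$ is $\mathbf\Sigma^0_\xi$-hard.

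### Positions

For a finite alphabet $\Lambda$ with at least two letters, let $D=(\Lambda^\omega)^\omega$, which is a Cantor space. The *word* $w(d)$ of $d\in D$ is the finite or infinite sequence obtained by writing down $a$ for each row of $d$ that equals $a^\omega$, in order.

A *position* of length $r$ is a product $p=\prod_kC_k\subseteq D$, where $C_k=\Lambda^\omega$ for $k\ge r$, and each earlier $C_k$ is either a singleton $\{a^\omega\}$ or a cylinder containing no constant sequence. Its word $w(p)$ lists the letters of the singletons. Replacing $C_r$ by $\{a^\omega\}$ gives a position $pa$.

There are countably many positions, and they are compact. If $q\subseteq p$ then $w(q)$ extends $w(p)$, and we call $q$ a *piece* of $p$ when the two words are equal. Pieces of $p$ are open in $p$, and every non-empty open subset of $p$ contains one.

We now use hardness to fix a continuous map $g:D\to\mathcal P(\omega)$.

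*If $\xi=3$*, take $\Lambda=\{0,1\}$. The set of $d$ with finite word is $\mathbf\Sigma^0_3$, so we can arrange that $g(d)\in X$ if and only if $w(d)$ is finite.

*If $\xi\ge4$*, take $\Lambda=\{1,2,3,4\}\times\{0,1,\sharp\}$, and call $\ell$ the *level* of the letter $(\ell,c)$. For $x\in\Lambda^\omega$, let $\ell$ be the largest level that occurs infinitely often. Put $x\in B$ if $(\ell,\sharp)$ occurs finitely often and the following sequence is in $H_\eta$: the bits of those letters of level $\ell$ that come after all letters $(\ell,\sharp)$ and all letters of higher level.

Since $\eta\ge3$, the set $B$ is $\mathbf\Sigma^0_\eta$. By Lemma 2.2(2), $w^{-1}(B)$ is $\mathbf\Sigma^0_\xi$ relative to the set of $d$ with infinite word. So we can arrange that, for such $d$, $g(d)\in X$ if and only if $w(d)\in B$. Write $q\le_\ell p$ if $q\subseteq p$ and $w(q)$ adds to $w(p)$ only letters of level at most $\ell$. Thus $q\le_0p$ means that $q$ is a piece of $p$.

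Let $F_p$ be the closure of $g(p)$. A position is *$k$-small* if its length is at least $k$ and $g(d)\cap k$ is constant on it. Every position has a $k$-small piece, which can be found around a point where $|g(d)\cap k|$ is largest. A *small sequence* is a decreasing sequence of positions $p_k$ with $p_k$ $k$-small. The map $g$ is constant on its intersection, and we call this value its *limit*.

A *frame* consists of a base position $b$, a family $\mathcal R$ of positions, a relation $\sqsubseteq$ of *free refinement*, and notions of *$0$-step* and *$1$-step*, as follows.

- If $\xi=3$, then $b$ is arbitrary and $\mathcal R$ consists of the positions inside $b$. Free refinements and $0$-steps are pieces. A $1$-step from $p$ is a position inside $p$ with a longer word.
- If $\xi\ge4$, the *frame of level $\ell$ over $p$* has $b=p(\ell,\sharp)$ and $\mathcal R=\{q:q\le_\ell b\}$. Free refinement is $\le_{\ell-1}$. An $i$-step passes to a subposition whose word adds one letter $(\ell,i)$ and otherwise only letters of lower level.

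Steps of both types always exist. An $i$-step preceded or followed by a free refinement is again an $i$-step. The choice of $g$ gives the following rule.

> **(R)** If $(p_k)$ is a small sequence with $p_0=b$, and each $p_{k+1}$ is an $x(k)$-step from $p_k$, then its limit is in $X$ if and only if $x\in H_\eta$.

### Embedding Cantor space

**Lemma 4.1.** *Fix a frame. There is a continuous $h:2^\omega\to\mathcal P(\omega)$ with $h^{-1}(X)=H_\xi$ whose values are limits of small sequences in $\mathcal R$. If no point of $F_b$ is an upper bound of $g(u)$ for any $u\in\mathcal R$, then $h$ can be chosen to be an embedding.*

*Proof.* A *thread* with label $\tau\in2^n$ is a sequence $(p_i,O_i)_{i\le n}$ such that:

- $p_0=b$, and $p_{i+1}$ is an $(i+1)$-small $\tau(i)$-step from $p_i$;
- $O_i$ is a non-empty open subset of $p_i$, and $O_{i+1}\subseteq\overline{O_i}$.

Its *support* is $\bigcup_iO_i$, which is contained in $\overline{O_0}$. A *subthread* is obtained by shrinking the sets $O_i$. We use three operations, none of which enlarges the support.

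(a) Intersect all $O_i$ with an open subset of $D$ that meets $O_n$.

(b) Truncate the thread. Or extend it by a prescribed bit, taking a small step $p_{n+1}=O_{n+1}$ from a piece of $p_n$ inside $O_n$.

(c) Given $k$, pass to a subthread on whose first set $g(d)\cap k$ is constant. To do this, for $c\subseteq k$ let $O_0^c$ be the interior in $b$ of $\{d\in O_0:g(d)\cap k=c\}$, and let $O^c_{i+1}$ be the interior in $p_{i+1}$ of $O_{i+1}\cap\overline{O_i^c}$. By induction, the finite union $\bigcup_cO_i^c$ is dense in $O_i$. Choose $c$ with $O_n^c\neq\emptyset$.

Under the additional hypothesis, any two threads $\theta,\theta'$ can be shrunk so that some $j$ belongs to $g(d)$ throughout the support of $\theta$ and nowhere on the support of $\theta'$. Indeed, apply (c) to $\theta'$ successively for $k=1,2,\dots$. The constant values are the sets $z\cap k$ for some $z\in F_b$. By hypothesis there are a point $d$ in the last open set of $\theta$ and some $j\in g(d)\setminus z$. Restrict $\theta$ to the open set $\{d:j\in g(d)\}$, and replace $\theta'$ by its subthread for $k=j+1$. The condition $j\notin g(d)$ is closed, so it holds on the whole support of that subthread.

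Take $\tau(\sigma)$ from Lemma 2.2(3) for $A=H_\eta$ and $H=H_\xi$. We define threads $\theta_\sigma$ with labels $\tau(\sigma)$, starting from $(b,b)$. Given $\theta_\sigma$, take two copies of it. Under the additional hypothesis, separate them in both directions as above. For $i\in2$, truncate the $i$-th copy to the longest common prefix of $\tau(\sigma)$ and $\tau(\sigma i)$, and extend it to the label $\tau(\sigma i)$. Finally, restrict it to $\{d:g(d)\supseteq c\}$, where $c$ is the constant value of $g(d)\cap(|\sigma|+1)$ on its last position. The result is $\theta_{\sigma i}$.

Along $x\in2^\omega$, the $i$-th position of $\theta_{x\restriction n}$ is eventually a fixed $p_i(x)$. Let $h(x)$ be the limit of this small sequence. By (R), $h^{-1}(X)=H_\xi$. For $i>n$, the position $p_i(x)$ lies in the support of $\theta_{x\restriction n}$, so $h(x)$ is a value of $g$ on that support.

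If $j\in h(x)$, choose $n$ such that $p_{j+1}(x)$ occurs in $\theta_{x\restriction n}$. The last restriction ensures that $j\in h(x')$ for all $x'\in[x{\restriction}n]$. So $h$ is continuous. If the copies were separated, then $h[\sigma0]$ and $h[\sigma1]$ are disjoint and open in $h[\sigma]$, so $h$ is an embedding. ∎

### Embedding $\mathbb T$ and $\mathbb E$

Positions $v_m$ *converge* to $z$ if $g(d)\cap m=z\cap m$ for all $m$ and all $d\in v_m$. A *node* is a triple $(z,u,(v_m))$ such that the positions $v_m$ converge to $z$, the position $u$ satisfies $g(u)\subseteq{\downarrow}z$, and one of the following holds.

- **Kind T:** $g(v_m)\subseteq{\downarrow}z$ for all $m$. We distinguish the kinds $\mathrm T_{\rm in}$ and $\mathrm T_{\rm out}$ according to whether $z\in X$.
- **Kind E:** for each $m$ there is $j_m\notin z$ that belongs to $g(d)$ for all $d\in v_m$.

**Lemma 4.2.** *If a point of $F_p$ is an upper bound of $g(u)$, then there is a node $(z,u,(v_m))$ whose $v_m$ are pieces of $p$.*

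*Proof.* Let $y$ be the upper bound. Choose $m$-small pieces $v_m$ of $p$ on which $g(d)\supseteq y\cap m$. After passing to a subsequence, they converge to some $z\supseteq y$. Either infinitely many satisfy $g(v_m)\subseteq{\downarrow}z$, or infinitely many have a piece as in kind E. ∎

In a frame, let $B_v=\bigcap\{F_q:q\sqsubseteq v\}$. Call $t\in\mathcal R$ *good* if there are no $u\in\mathcal R$ and $v\sqsubseteq t$ with $u\subseteq t$ and $g(u)\subseteq B_v$.

**Lemma 4.3.** *Fix a frame and a kind. Let $\mathcal Q\subseteq\mathcal R$ be a family of good positions that contains $b$ and is closed under free refinements and $0$-steps. Suppose that for each $p\in\mathcal Q$ there is a node of the given kind with all $v_m\sqsubseteq p$ and with $u\in\mathcal Q$ a $1$-step from $p$. Then $X$ contains a $\mathbf\Pi^0_2$-copy of $S_E^\xi$, $S_1^\xi$, or $S_1^\xi\cup\omega^{<\omega}$, according as the kind is $\mathrm E$, $\mathrm T_{\rm out}$, or $\mathrm T_{\rm in}$.*

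*Proof.* If $u\subseteq t$ are in $\mathcal Q$ and $v\sqsubseteq t$, then goodness makes $u\cap g^{-1}(B_v)$ nowhere dense in $u$. By the Baire category theorem, each $u\in\mathcal Q$ has a point $y(u)\in g(u)$ with the following property.

> **(A)** If $u\subseteq t\in\mathcal Q$ and $v\sqsubseteq t$, then $y(u)\notin F_q$ for some $q\sqsubseteq v$.

Enumerate $\omega^{<\omega}$ in type $\omega$ so that $s$ precedes $sm$ and $sm$ precedes $s(m+1)$. In this order we choose $|s|$-small positions $p_s\in\mathcal Q$, starting with $b$, together with their nodes $(z_s,u_s,(v_{s,k})_k)$. Write $F_s=F_{p_s}$ and $y_s=y(u_s)$, and note that $y_s\subseteq z_s\in F_s$. For $t$ preceding $s$ we require:

1. $y_t\notin F_s$;
2. $g(p_s)\cap F_t=\emptyset$, unless $t\preceq s$.

Let $s=rm$, and let $F$ be the union of the $F_t$ with $t$ preceding $s$ and $t\not\preceq r$. Then $y_r\notin F$, by (2) for those $t$ that precede $r$ and by (1) for those that follow it. Hence also $z_r\notin F$.

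If $m=0$, take a piece $q$ of $u_r$ with $g(q)\cap F=\emptyset$. If $m\ge1$, take $q=v_{r,k}$, where $k=k(r,m)\ge m$ is so large that $g(q)\cap F=\emptyset$. In kind E, also make $k$ larger than the witnesses $j$ of the positions $v_{r,k(r,m')}$ for $1\le m'<m$. This secures (2).

For (1), if $r\not\preceq t$ then $y_t\notin F_r$ already holds by induction. The remaining finitely many $y_t$ are excluded by freely refining $q$. Here we apply (A) inside $p_r$ if $m\ge1$. If $m=0$, only $t=r$ occurs, and we apply (A) inside $u_r$. Now let $p_s$ be a small piece of the result if $m=0$, and a small $0$-step from it if $m\geq1$.

For $x\in\omega^\omega$, let $e(x)$ be the limit of $(p_{x\restriction k})_k$. By (R), $e(x)\in X$ if and only if $\pi(x)\in H_\eta$. In kind T, also set $e(s)=z_s$. Conditions (1) and (2) give
$$e(x)\in F_s\iff s\preceq x.$$
In kind T, $e$ is a tree map, and Lemma 3.4(2) completes the proof.

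In kind E, suppose $j\in e(x)$. By smallness, $j$ belongs to every value of $e$ on $[x{\restriction}(j+1)]$. If $x(i)=0$, then $e(x)\subseteq z_{x\restriction i}$, so $j$ also belongs to every value on $[(x{\restriction}i)m]$ for $m>j$. Thus $j$ belongs to every value on $V(x{\restriction}(j+1),j+1)$, and $e$ is continuous on $\mathbb E$.

Images of cones are closed in $e(\mathbb E)$. For $m\ge1$, the witness $j$ of $v_{r,k(r,m)}$ belongs to every value on $[rm]$, and to no value on $[r0]$ or on $[rm']$ with $m'>m$. So
$$[r]\setminus[rm]=\bigcup_{m'<m}[rm']\ \cup\ \{x\in[r]:j\notin e(x)\}$$
also has a relatively closed image. Hence $e$ is an embedding. ∎

## 5. $\mathbf\Pi^0_3$-spaces

In this section $\xi=3$. We first treat the case that produces countable spaces.

**Lemma 5.1.** *Let $e$ be a tree map with $e^{-1}(X)=\omega^{<\omega}$ and with $e(t)\ne e(s)$ whenever $s\prec t$ are finite. Then $X$ contains a $\mathbf\Pi^0_2$-copy of $S_0$ or of $S_L^3$.*

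*Proof.* We define $\iota:\omega^{<\omega}\to\omega^{<\omega}$ so that $\iota(rm)$ extends $\iota(r)m'$ for some $m'\ge m$. Extending $\iota$ to branches, $e'=e\circ\iota$ is then a tree map with the same two properties as $e$.

An *$r$-set* is a set of finite proper extensions of $r$ that is closed under extension and meets infinitely many cones $[rm]$. For such a set $R$ and finite $Y\subseteq R$, let
$$R_Y=\{t\in R:e(s)\not\subseteq e(t)\text{ for all }s\in Y\}.$$
This set is closed under extension. Call $r$ *wide* if there is an $r$-set $R(r)$ such that every $R(r)_Y$ is an $r$-set.

*Case 1: all extensions of some $r_0$ are wide.* Put $\iota(\emptyset)=r_0$, and use the enumeration from Lemma 4.3. We choose $\iota(rm)\in R(\iota(r))$ so that, whenever $t$ precedes $s$:

1. $e'(t)\not\subseteq e'(s)$;
2. $e'(x)\not\subseteq e'(t)$ for all $x\succeq s$, unless $t\preceq s$.

Let $s=rm$. By induction, $e'(r)\not\subseteq e'(t)$ for each earlier $t\not\preceq r$. So (2) holds if $\iota(s)$ extends $\iota(r)m'$ with $m'$ large. Condition (1) follows by induction when $r\not\preceq t$, and by strictness when $t=r$. The remaining $\iota(t)$ form a finite set $Y\subseteq R(\iota(r))$, and we choose $\iota(s)\in R(\iota(r))_Y$ with $m'$ large. By Lemma 3.4(2), $e'$ embeds $\mathbb T$ and gives a copy of $S_0$.

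*Case 2: every word has an extension that is not wide.* Suppose $r$ is not wide and $R$ is an $r$-set. Choose a minimal $Y$ for which $R_Y$ is not an $r$-set, and take $s\in Y$. Remove from $R_{Y\setminus\{s\}}$ the finitely many cones $[rm]$ that meet $R_Y$. This leaves an $r$-set on which $e(t)\supseteq e(s)$.

Iterating, we obtain words $t_i(r)\succeq rm_i$, with $m_0<m_1<\cdots$, such that $e(t_i(r))\subseteq e(t)$ whenever $t$ extends some $t_{i'}(r)$ with $i'>i$. This inclusion passes to infinite $t$ by taking limits. It is strict: for finite $t$ compare with $t0$, and for infinite $t$ note that $e(t)\notin X$.

Let $\iota(\emptyset)$ be non-wide, and let $\iota(rm)$ be a non-wide extension of $t_m(\iota(r))$. Identify $\omega^{\le\omega}$ with $2^\omega$ by sending $(m_0,m_1,\dots)$ to $0^{m_0}10^{m_1}1\cdots$, followed by $0^\omega$ if the sequence is finite. Then $e'$ is Cantor-continuous and strictly increasing on $\mathbb L$, and $e'^{-1}(X)=H_2$. Apply Lemma 3.4(1). ∎

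**Theorem 5.2.** *Every $\mathbf\Sigma^0_3$-hard $X\subseteq\mathcal P(\omega)$ contains a $\mathbf\Pi^0_2$-copy of a member of $\mathcal B_3$.*

*Proof.* Call $z\in X$ a *summit* of $p$ if there are positions $v_m\subseteq p$ that converge to $z$ and satisfy $g(v_m)\subseteq{\downarrow}z$.

Suppose first that every position has a summit. A small sequence inside $v_m$ with unbounded words has its limit outside $X$, hence strictly below $z$. So we can shrink $v_m$ to be as small as we like, to have a longer word than $p$, and to satisfy $z\notin F_{v_m}$. Recursively, let $e(s)$ be a summit of $p_s$, and let the $p_{sm}$ be the corresponding positions, shrunk in this way and $(|s|+1)$-small. On branches, let $e$ be the limit. Lemma 5.1 applies to $e$.

Now suppose that some position has no summit, and work inside it. We claim that *every position $t$ has a good piece*.

If not, every $k$-small piece $t'$ of $t$ contains a position $u$ and a piece $v$ with $g(u)\subseteq B_v$. For each $k$, the union of these $v$ is dense and open in $t$. For each such pair and each $j\in\bigcup g(u)$, the set $\{d\in v:j\in g(d)\}$ is dense and open in $v$.

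Take $d\in t$ generic for these countably many conditions and with $w(d)=w(t)$. Then $g(d)\in X$. For each $k$, there is a position $u_k$ that lies in a $k$-small piece containing $d$ and satisfies $g(u_k)\subseteq{\downarrow}g(d)$. So $g(d)$ is a summit, a contradiction. This proves the claim. Note also that pieces of good positions are good.

Say that $p$ *has* a node if there is one with $u\subseteq p$ and with all $v_m$ pieces of $p$. If some $p$ has no node, Lemmas 4.2 and 4.1, with base $p$, give a copy of $S_2^3$.

Otherwise every position has a node. Its kind is E or $\mathrm T_{\rm out}$, because there are no summits. There are two possibilities.

- Every position contains a position all of whose pieces have nodes of kind E.
- Inside some position, every position has a piece with no node of kind E. All pieces of that piece then have nodes of kind $\mathrm T_{\rm out}$.

In either case there are a kind and a position $p$ with the following property. Let $\mathcal Q$ be the family of good positions all of whose pieces have nodes of that kind. Then every position inside $p$ contains a member of $\mathcal Q$.

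Choose a base $b\in\mathcal Q$ inside $p$, and restrict $\mathcal Q$ to positions inside $b$. In each node, shrink $u$ to a member of $\mathcal Q$ with a longer word. Lemma 4.3 gives a copy of $S_E^3$ or $S_1^3$. ∎

## 6. Higher levels

In this section $\xi=1+\eta\geq4$.

**Theorem 6.1.** *Every $\mathbf\Sigma^0_\xi$-hard $X\subseteq\mathcal P(\omega)$ contains a $\mathbf\Pi^0_2$-copy of $S_2^\eta$ or of $S_L^\xi$.*

Since $\eta=\xi$ when $\xi$ is infinite, this settles all the infinite levels.

*Proof.* Write $q\triangleright q'$ if some $j$ belongs to all values of $g$ on $q$ and to none on $q'$. Call $q$ and $q'$ *separated* if $q\triangleright q'$ and $q'\triangleright q$.

Suppose every $p$ has separated $q_0,q_1\le_2p$. In a frame of level $3$, start with $p_\emptyset=b$. Given $p_\sigma$, choose such a pair for it, and let $p_{\sigma i}$ be a small $i$-step from $q_i$. Taking limits along branches gives an embedding $e$ of Cantor space, and $e^{-1}(X)=H_\eta$ by (R).

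Otherwise, fix $p$ with no such pair, and use the frame of level $2$ over $p$. Applying (R) at level $1$ over any position $q$ gives one limit in $X$ and one outside $X$. These limits differ, so there are $q_0,q_1\le_1q$ with $q_0\triangleright q_1$. Build $p_\sigma$ and $e$ as before, using these pairs.

If $x\in[\sigma0]$ and $x'\in[\sigma1]$, then $e(x)\not\subseteq e(x')$. We must have $e(x')\subseteq e(x)$, since otherwise $p_{x\restriction k}$ and $p_{x'\restriction k}$ would be separated for large $k$. So $e$ is strictly increasing on $\mathbb L$, and Lemma 3.4(1) applies. ∎

Call $W\subseteq\mathcal P(\omega)$ *heavy* if $H_\xi$ reduces to $X$ by a continuous map with values in $W$. Write $W_0\le W_1$ if every element of $W_0$ is a subset of every element of $W_1$.

**Lemma 6.2.** *If $X$ has no $\mathbb Q$-chain, then some heavy set contains no heavy sets $W_0\le W_1$.*

*Proof.* Otherwise every heavy set contains heavy sets $W_0\le W_1\le W_2$. The set $X\cap W_1$ is infinite, because finite sets are $\mathbf\Pi^0_2$. So it has a point that is neither least nor greatest in $W_1$, and this point lies strictly between $W_0$ and $W_2$. Repeating the argument inside $W_0$ and $W_2$ produces a $\mathbb Q$-chain. ∎

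**Theorem 6.3.** *If $X\subseteq\mathcal P(\omega)$ is $\mathbf\Sigma^0_\xi$-hard and has no $\mathbb Q$-chain, then it contains a $\mathbf\Pi^0_2$-copy of $S_2^\xi$, $S_E^\xi$, $S_1^\xi$ or $S_0^\xi$.*

*Proof.* Choose $g$ with values in the heavy set from Lemma 6.2.

In a frame of level $\ell\ge2$, every position is good. To see this, suppose $g(u)\subseteq B_v$, and let $W_1$ be the set of limits of small sequences of positions $q\le_{\ell-1}v$. Both $g(u)$ and $W_1$ are heavy, by Lemma 4.1 at level $1$. If $y\in F_q$ and $q$ is $k$-small, then $y\cap k\subseteq g(d)$ for all $d\in q$. Hence $g(u)\le W_1$, a contradiction.

Assign the kinds E, $\mathrm T_{\rm in}$, $\mathrm T_{\rm out}$ to the levels $4,3,2$, and let $p_4=D$. For $\ell=4,3,2$ in turn, ask whether every $p\le_\ell p_\ell$ has a node of the assigned kind with $u\le_{\ell-1}p$ and all $v_m\le_{\ell-1}p$.

If so, replace each $u$ by $u(\ell,1)$ and apply Lemma 4.3, with $\mathcal Q=\mathcal R$, to the frame of level $\ell$ over $p_\ell$. If not, let $p_{\ell-1}\le_\ell p_\ell$ be a counterexample and continue.

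If all three answers are negative, there is no node of any kind whose positions are all $\le_1p_1$. By Lemma 4.2, the frame of level $1$ over $p_1$ satisfies the additional hypothesis of Lemma 4.1. This gives a copy of $S_2^\xi$. ∎

One might expect that adding $S_L^\xi$ to the list would remove the hypothesis on chains, as it does for $\xi=3$. This is false.

**Proposition 6.4.** *For $4\le\xi<\omega$ there is a Borel subset of a quasi-Polish space that is not $\mathbf\Pi^0_\xi$ and contains no $\mathbf\Pi^0_2$-copy of any of the five spaces of Definition 3.2.*

*Proof.* Let $(i_t,b_t)_{t\in\omega}$ list each element of $\omega\times2$ infinitely often. Call $t$ *active* in $x$ if $x(t)=1$. For distinct binary sequences of the same length, with first difference $t_0$, put $x<x'$ if:

- $t_0$ is active in $x$; and
- for each $t>t_0$ active in $x'$, some $t'\in[t_0,t]$ is active in $x$ and has $i_{t'}\le i_t$.

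This relation is transitive. If $x<x'<x''$, the two first differences are distinct, the smaller is the first difference of $x$ and $x''$, and the witnesses $t'$ compose.

The map $x\mapsto\{s:s\le x{\restriction}|s|\}$ is a Cantor-continuous order embedding of $2^\omega$ into $\mathcal P(2^{<\omega})$. It therefore makes $2^\omega$ into a quasi-Polish space $\mathbb M$ with specialization order $\le$. The point $s0^\omega$ is the top of $[s]$.

Let $C_{s,i}$ be the set of $x\in[s]$ with no active $t\ge|s|$ such that $i_t\le i$, and let $G=\bigcap_i\bigcup_sC_{s,i}$. For $x\in G$, let $f(x)(i)=b_t$ for the last active $t$ with $i_t=i$, and let $f(x)(i)=0$ if there is none. Define
$$X=(\mathbb M\setminus G)\cup\{x\in G:f(x)\in H_{\xi-2}\}.$$

Suppose $X=\chi^{-1}(P)$ with $P\in\mathbf\Pi^0_{\xi-1}$, as in Lemma 2.2(1). Take $\tau$ from Lemma 2.2(3) for $H=H_{\xi-1}$ and $A=H_{\xi-2}$. Build $\varphi(y)$ in stages. At stage $n$, append $0$s to decide $U_n$. Then, for each $i<n$ whose currently recorded bit differs from $\tau(y{\restriction}n)(i)$, wait for a suitable time and make it active. Then $\varphi(y)\in G$, and $\chi\circ\varphi$ continuously reduces $H_{\xi-1}$ to $P$. This contradiction shows that $X$ is not $\mathbf\Pi^0_\xi$.

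Suppose $W$ is a $\mathbf\Pi^0_2$-copy in $X$ of one of the five spaces. By (F2), $W=X\cap Z$, where $Z\in\mathbf\Pi^0_2(\mathbb M)$ embeds in $2^\omega$, $\mathbb L$, $\mathbb E$ or $\mathbb T$. So $Z$ is a chain, or it becomes an antichain after removing countably many points. We find a co-countable $Z'\subseteq Z$ on which every $C_{s,i}$ is $\mathbf\Delta^0_2$. Note that cones are $\mathbf\Delta^0_2$.

*If $Z$ is a chain*, observe that $C_{s,i}$ is an upper set in $[s]$. An upper set in a chain is open once its least element, if any, is removed. Remove these least elements from $Z$.

*If $Z'$ is an antichain*, then $C_{s,i}\cap Z'$ is closed in $[s]\cap Z'$. Otherwise, points $x_m\in C_{s,i}\cap Z'$ converge to some $y\in([s]\cap Z')\setminus C_{s,i}$. A subsequence Cantor-converges to some $z\in C_{s,i}$, and $y<z$. Take $t\geq|s|$ active in $y$ with $i_t\le i$. It is no earlier than the first difference of $y$ and $z$. Any $x_m$ that agrees with $z$ through time $t$ satisfies $y<x_m$, a contradiction.

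It follows that $G\cap Z'$ is $\mathbf\Pi^0_3$ in $Z'$, and that Lemma 2.2(2) applies to $f$ on this set. So $X\cap Z'$ is $\mathbf\Sigma^0_{\xi-1}$ in $Z'$. Countable sets are $\mathbf\Sigma^0_3$ and $\xi\ge4$, so $W\in\mathbf\Pi^0_\xi(Z)$. This contradicts Proposition 3.3. ∎

## 7. Borel spaces

It remains to remove the definability assumption at the second level.

**Lemma 7.1.** *Every $\mathbf\Sigma^0_2$-hard $X\subseteq\mathcal P(\omega)$ has a countable $\mathbf\Pi^0_2$-subspace that is not quasi-Polish.*

*Proof.* Let $g:2^\omega\to\mathcal P(\omega)$ be continuous with $g^{-1}(X)=H_2$, and enumerate $H_2$ as $(c_n)$. As before, every cylinder contains a cylinder on which $g(d)\cap k$ is constant.

Starting from $p_\emptyset=2^\omega$, choose points $q_s\in p_s\cap H_2$ and pairwise disjoint cylinders $p_{sm}\subseteq p_s\setminus\{q_s,c_{|s|}\}$ that converge to $q_s$. Require $g(d)\cap(|s|+m+1)$ to be constant on $p_{sm}$. By passing to a subsequence, arrange that these values Cantor-converge to some $z_s$.

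Let $P$ consist of the points $q_s$ and the points determined by branches. Then $P$ is compact and perfect, and $P\cap H_2=\{q_s\}_s$ is dense in $P$.

Every sequence in $\omega^{\le\omega}$ has a subsequence that is constant, or passes through cones $[sm]$ with $s$ fixed and $m\to\infty$, or converges to a branch. Hence $K=g(P)\cup\{z_s\}_s$ is Cantor-closed. The set $X\cap K$ is countable and is $\mathbf\Pi^0_2$ in $X$. It is not $\mathbf\Pi^0_2$ in $K$, because its preimage $P\cap H_2$ is not $G_\delta$ in $P$. ∎

**Theorem 7.2.** *Let $X$ be any subset of a quasi-Polish space $Y$, and let $2\le\xi<\omega_1$. If $4\le\xi<\omega$, assume that $X$ has no $\mathbb Q$-chain. Then the following are equivalent:*

1. *$X$ is $\mathbf\Sigma^0_\xi$-hard;*
2. *$X$ contains a $\mathbf\Pi^0_2$-copy of a member of $\mathcal B_\xi$.*

*If $X$ is Borel, or if $\xi=2$ and $X$ is co-analytic, they are also equivalent to:*

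3. *$X\notin\mathbf\Pi^0_\xi(Y)$.*

*For $\xi\ge3$, no list shorter than $\mathcal B_\xi$ has this property.*

*Proof.* Assume (1), and embed $Y$ in $\mathcal P(\omega)$. For $\xi=2$, apply de Brecht's theorem [2, Theorem 7.2] to the countable subspace from Lemma 7.1. For $\xi\geq3$, apply Theorem 5.2, 6.1 or 6.3.

Assume (2), and write the copy as $X\cap Z$ with $Z\in\mathbf\Pi^0_2(Y)$. It is Borel and not $\mathbf\Pi^0_\xi$, by (F2) together with Proposition 3.3 or, for $\xi=2$, with [2]. By Lemma 2.1 it is hard as a subset of $Z$, so $X$ is hard. The equivalence with (3) is also Lemma 2.1.

Given a shorter list, two different members of $\mathcal B_\xi$ would contain $\mathbf\Pi^0_2$-copies of the same space $W$ from that list. The space $W$ is Borel and not $\mathbf\Pi^0_\xi$, and it inherits any restriction on chains. So it contains a $\mathbf\Pi^0_2$-copy of a member of $\mathcal B_\xi$. That member has a $\mathbf\Pi^0_2$-copy in two different members, contrary to Proposition 3.3. ∎

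For $\xi\ge3$, the equivalence with (3) cannot be extended to co-analytic sets in ZFC. If $V=L$, there is an uncountable co-analytic subset of $2^\omega$ with no perfect subset. It is not Borel, and it contains no member of $\mathcal B_\xi$. Under projective determinacy, Wadge's lemma extends Lemma 2.1, and hence the whole theorem, to projective sets.

**Corollary 7.3.** *Let $X$ be a Borel $T_1$-subspace of a quasi-Polish space, and let $\xi\ge3$. Then $X$ fails to be $\mathbf\Pi^0_\xi$ if and only if it contains a $\mathbf\Pi^0_2$-copy of $S_2^\xi$, $S_E^\xi$ or $S_1^\xi$. For infinite $\xi$, the space $S_2^\xi$ alone suffices.* ∎

A countably based $T_0$-space admits a bicomplete quasi-metric if and only if it is a $\mathbf\Pi^0_3$-space [1, Section 6.1]. So $\mathcal B_3$ is a complete list of obstructions to bicompleteness among Borel spaces. For countable spaces the list is shorter.

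**Corollary 7.4.** *A countable, countably based $T_0$-space admits a bicomplete quasi-metric if and only if it contains no $\mathbf\Pi^0_2$-copy of $S_0$ or of the rationals with the Scott topology.*

*Proof.* The only countable members of $\mathcal B_3$ are $S_0$ and $S_L^3$. The latter is a countable dense linear order with a top and no bottom, whose open sets are the upper sets without a least element. It is therefore homeomorphic to $\mathbb Q\cap(0,1]$ with the Scott topology. This space and $\mathbb Q$ with the Scott topology are each homeomorphic to a closed subspace of the other. ∎

We leave open whether, for $4\le\xi<\omega$, some finite list works for all Borel spaces, including those with $\mathbb Q$-chains. By Proposition 6.4, such a list must go beyond the five spaces considered here.
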